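# Square-root bound and loss of universality in one-dimensional, multi-species branching and annihilating random walks with exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branching and annihilating random walks of $N$ species that cannot pass each other are studied analytically in one dimension. For two species coupled by $A\to AB$, $B\to BA$ at rate $\sigma$, the long-time density is proved to be at most of order $\sigma^{1/2}$, for any fixed bias between the species. A square-root law has been conjectured for all $N$ and all branching rules that leave mutually blocking particles behind. This conjecture is shown to be false. For $A\to AB$ with $N\ge14$, and for $A\to BAC$ with $N\ge15$, the density tends to one for every $\sigma>0$. The same holds at large $N$ for $A\to BAB$, $A\to BABB$ and every other blocking rule whose offspring differ in species from the parent.

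---

Transitions into absorbing states are a central testing ground for universality far from equilibrium [1,2]. In one dimension their classification is sensitive to hard-core exclusion, which the bosonic field theory of $N$-species branching and annihilating random walks (BARW) [3] leaves out. With exclusion, the steady state density was found to vanish as $\sigma^\beta$ at zero branching rate. The exponent is $\beta=1/2$ for $A\to BAB$ (the 2-BARW2s class) and $\beta=2$ for $A\to ABB$ [4,5].

Ódor [6] simulated the two-species, single-offspring model (2-BARW1) and obtained $\beta=0.50(1)$, both for equal branching rates and for rates in the ratio $1:2$. He conjectured that $N$-component systems fall in the 2-BARW2s class whenever branching leaves blocking neighbours behind, as in $A\to BABB$ or $A\to BAC$. Kwon and Park [7,8] predicted $\beta=1/2$ for $A\to AB$ and $A\to BAB$ at every $N\ge2$ by balancing the branching and diffusion times. Their simulations of $A\to AB$ with $N=2,3,4$ support this. As far as I know, these claims have rested entirely on simulations and scaling arguments [2,9].

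In this paper I first prove the upper half of the square-root law for the 2-BARW1 model, with arbitrary bias. Then I show that the law cannot be extended to all $N$, because with many species the continuous transition is replaced by a jump to full occupation.

Each site of $\mathbb Z$ is empty or holds a particle of one of $N$ species. The processes are

$$A\emptyset\overset{1}{\leftrightarrow}\emptyset A,\qquad AA\overset{\lambda}{\to}\emptyset\emptyset,\qquad AB\overset{0}{\leftrightarrow}BA,\qquad A\to uAv, \tag{1}$$

where $\lambda>0$ and $u,v$ are words in the symbols $B,C,\dots$ of total length $k\ge1$. At each branching, different symbols receive different species, drawn uniformly from the $N-1$ species other than the parent's. The rule and its mirror image are each attempted at rate $\sigma_A/2$. The parent stays in place, and the $k$ target sites must be empty, as in [5]. The rates may depend on the parent's species, with $\gamma\sigma\le\sigma_A\le\sigma$ for a fixed $\gamma>0$.

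Initially the sites are occupied independently with probability $\rho_0\in(0,1)$, by uniformly random species. I write $\rho(t)$ for the density and $b(t)$ for the mean number of births per site up to time $t$. Positive constants $C,c$ may change from line to line and depend only on $\lambda,\gamma,\rho_0$ and the rule.

***Theorem 1:*** *For $N=2$, the rule $A\to AB$, and all $0<\sigma\le1$ and $t>0$,*

$$\frac1t\int_0^t\rho(t')\,dt'\le C\Big(\sigma^{1/2}+\frac1{\sigma t}\Big). \tag{2}$$

*Thus the long-time density vanishes continuously as $\sigma\to0$, and $\beta\ge1/2$.*

The proof first bounds the birth rate. This alone does not bound the density, since the full configuration $\dots ABAB\dots$ has no births either, so full regions must then be shown to melt.

We may assume that $\sigma$ is small. Put $\ell=\lceil\sigma^{-1/2}\rceil$ and $T=1/\sigma$. A quantity is *negligible* if it is smaller than every power of $\sigma$ as $\sigma\to0$.

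**1)** A *family* consists of the particles initially in an interval of $\Lambda$ sites and their descendants. Its living members are consecutive along the line. Number them $1,\dots,n$ from the left, and give member $i$ the charge $q_i=(-1)^i$ if it is an $A$ and $q_i=-(-1)^i$ if it is a $B$. This is the mapping of Krapivsky and Redner reported in [5]. A *kink* is a pair of consecutive members of the same species, or equivalently of opposite charge. For an integer $K\ge1$ define

$$\Psi=\#\{(i,j):\ 0<j-i\le K,\ q_i\ne q_j\},\qquad 0\le\Psi\le Kn .$$

An annihilation removes two consecutive members or one end member. The others keep their relative charges and do not move apart in the numbering. So $\Psi$ falls by at most $2K$ per death.

A birth lowers $\Psi$ by at most $P=K(K+1)/2$, since only pairs straddling the newborn can be lost. Call a birth *clean* if the parent has $K$ members on each side and there is no kink among these $2K+1$ particles. Before a clean birth no straddling pair is counted. After it, two runs of opposite charge meet, each of length at least $K$. So a clean birth raises $\Psi$ by at least $P$.

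Let $n_0$ be the initial size of the family, $Q$ its number of births up to time $t$, and $U$ the number of these that are not clean. Then $Kn\ge P(Q-2U)-2K(n_0+Q-n)$, and therefore

$$Q\le2U+\frac4K(n_0+Q). \tag{3}$$

When there are $\nu$ kinks, $U$ grows at rate at most $2K\sigma(\nu+1)$.

To bound $\nu$, let $g$ be the number of empty sites inside a kink. Hopping increases $g$ at rate at most 2. It decreases $g$ at rate exactly 2 if $g\ge1$, while for $g=0$ the kink annihilates at rate $\lambda$. For an integer $r\ge1$ set

$$\psi(0)=\frac{2r+2}{\lambda},\qquad \psi(g+1)-\psi(g)=\max(r-g,0).$$

Then $0\le\psi\le Cr^2$. Under these moves $\psi(g)$ has drift at most $-2$ for $g\le r$, and zero drift for $g>r$. Otherwise, a reaction only removes kinks and creates at most one new one. Summing $\psi$ over the kinks thus shows that the mean time integral of the number of kinks with $g\le r$ is at most $Cr^2\langle n_0+Q\rangle$.

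At most $W/r$ kinks have $g>r$, where $W$ is the spatial width of the family. Hence (3) gives, for every initial configuration,

$$\langle Q\rangle\le C\Big(\frac1K+K\sigma r^2\Big)\langle n_0+Q\rangle+CK\sigma\int_0^t\Big(1+\frac{\langle W\rangle}{r}\Big)dt'. \tag{4}$$

To control $W$, let $Y=\sum e^{x/\ell}$, summed over the positions of the particles that started at $x\le0$ and their descendants. These particles hop among themselves as an exclusion process. The other particles can only suppress a hop to the right, and annihilation only lowers $Y$. So $d\langle Y\rangle/dt\le[2\cosh(1/\ell)-2+\sigma e^{1/\ell}]\langle Y\rangle$, which yields

$$\langle Y\rangle\le2\ell e^{C\sigma t},\qquad \langle W\rangle\le\Lambda+C\ell(\sigma t+\ln\ell). \tag{5}$$

The second bound follows from the first by Jensen's inequality, applied at both ends of the family.

For the random initial state, translation invariance gives $\langle Q\rangle=\Lambda b(t)$. Take $K$ to be a large constant and then $r=\lfloor c\sigma^{-1/2}\rfloor$, so that the first coefficient in (4) is at most $1/2$. Dividing by $\Lambda$ and letting $\Lambda\to\infty$, we obtain

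$$b(t)\le1+C\sigma^{3/2}t. \tag{6}$$

**2)** The same inequality gives a local bound, valid for any initial configuration. Divide the line into *windows* of $\ell$ sites, and let $J$ consist of five consecutive windows. Let $a(t)$ count the bonds in $J$ with exactly one occupied end.

Apply (4) with $t=T$, $K=\lceil\sigma^{-1/6}\rceil$ and $r=\lceil\sigma^{-1/3}\rceil$ to a family centred on $J$ with $\Lambda=\lceil\ell\sigma^{-0.01}\rceil$. This gives $\langle Q\rangle\le C\Lambda\sigma^{1/6}$. By the bound on $\langle Y\rangle$, the mean number of non-members in $J$ is negligible up to time $T$. Births in $J$ occur at rate at least $\gamma\sigma a/2$, so $\langle\int_0^Ta\,dt\rangle\le\sigma^{0.15}\ell T$.

Following Khas'minskii's standard argument, restart the process whenever this integral has grown by $2\sigma^{0.15}\ell T$. By Markov's inequality, $j$ restarts occur before $T$ with probability at most $2^{-j}$. Except with negligible probability, therefore,

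$$\int_0^Ta\,dt\le\sigma^{0.1}\ell T. \tag{7}$$

**3)** Call a window *good* if at least a fraction $(1-\rho_0)/2$ of its sites are empty. Suppose that the middle window of $J$ is good at time 0. I show that the middle three windows are good at time $T$, except with negligible probability.

Construct the dynamics from independent Poisson clocks. Put a label on every site, and let each bond exchange its two labels at rate 1. A particle hops at such an exchange if the other end of the bond is empty. Birth clocks aim at each site at total rate $\sigma$, with extra coin tosses to produce the bias. A label on an empty site then stays on empty sites until a birth clock hits it.

Each label performs a simple random walk $x_i(t)$. Liggett's correlation inequality ([10], Proposition VIII.1.7) gives $\langle\prod_ih(x_i(t))\rangle\le\prod_i\langle h(x_i(t))\rangle$ for bounded $h\ge0$.

Let $V_I$ count the empty sites of an interval $I\subset J$ at a time $t\in[T/2,2T]$. By the local central limit theorem, a label from the middle window is then in $I$ with probability at least $c|I|/\ell$. Apply Liggett's inequality to the labels that start on empty sites of that window, with $h=1-(1-e^{-1})e^{-\sigma t}\mathbf 1_I$. This gives $\langle e^{-V_I}\rangle\le e^{-2c|I|}$, and so

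$$\mathrm{Prob}(V_I<c|I|)\le e^{-c|I|}. \tag{8}$$

Put $s=\lceil\sigma^{-0.01}\rceil$, and let $a'(t)$ count the fully occupied intervals of $s$ sites in $J$. A maximal occupied run in $J$ that is shorter than $s$ ends at a bond counted by $a$. Hence $J$ holds at most $s(a+a')$ particles. By (8), $\int_{T/2}^Ta'\,dt\le1$ except with negligible probability. Together with (7), this shows that $J$ holds at most $C\sigma^{0.05}\ell$ particles at some moment of the period $[T-\sigma^{0.04}T,\,T]$.

Poisson and random walk tail bounds give two more facts, again except with negligible probability. Fewer than $\ell/4$ birth clocks aimed at $J$ ring during this period, and every label that ends in the middle three windows has stayed in $J$ throughout it. So these windows hold at most $\ell/2$ particles at time $T$, and all three are good.

**4)** Next I iterate this by the usual comparison with oriented percolation [11,12]. Put $R=\lceil1/\sigma\rceil$. For window $i$ and the period $[nT,(n+1)T]$, run the dynamics from the true configuration at $nT$, using only the clocks within $R$ windows of $i$. Say that $(i,n)$ *fails* in either of two cases:

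- Window $i$ starts good, but one of the windows $i-1,i,i+1$ does not end good.
- A time-ordered chain of rings on adjacent bonds leads from the edge of the region to these three windows.

Such a chain has negligible probability because $R\ell\ge\sigma^{-1/2}T$. Without it, the truncated and the true dynamics agree on the three windows. So a failure has conditional probability at most a negligible $\eta$, whatever the past. Failures that use disjoint regions in the same period are conditionally independent. We may take $\eta$ also to bound the probability that a window is not good initially.

Group the windows into blocks of $R$ and the periods into rows of $R$. Call the cell $(j,m)$ *closed* if a failure occurs during row $m$ in block $j-1$, $j$ or $j+1$. In row 0, close it also if block $j$ is not entirely good initially. Among any $H$ cells, at least $H/6$ use pairwise disjoint clocks. Hence all $H$ are closed with probability at most $(4R^2\eta)^{H/6}$.

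If a cell is open and its block starts entirely good, the block stays good during the row, and both neighbouring blocks are good at its end. A block is therefore good throughout its row if an oriented path of open cells reaches it from row 0.

If there is no such path, the Peierls construction ([11], Sec. 10) gives a contour around the cell. There are at most $C3^H$ contours of length $H\ge4$, and each requires at least $cH$ specified cells to be closed. The sum over contours is negligible. Thus any given window is good at time $nT$ except with negligible probability, uniformly in $n$.

**5)** Let $\chi_x(t)$ be the probability that site 0 is occupied and site $x$ is empty. Step 4, combined with (8) for $I=\{1,\dots,\ell\}$, gives

$$c\ell\,[\rho(t)-\sigma]\le\sum_{x=1}^{\ell}\chi_x(t)\qquad(t\ge T). \tag{9}$$

Hopping contributes $2(\chi_{x+1}-2\chi_x+\chi_{x-1})$ to $d\chi_x/dt$ for $x\ge2$, and $2(\chi_2-\chi_1)$ for $x=1$. Up to time $t$, reactions change a given site at most $1+2b(t)$ times on average. Integrating in time and summing twice over $x$, we get

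$$\int_0^t\chi_x\,dt'\le\int_0^t\chi_1\,dt'+x^2[1+b(t)].$$

Moreover $db/dt\ge\gamma\sigma\chi_1$. So for $x\le\ell$ the right-hand side is at most $C[1+b(t)]/\sigma$. Inserting this in (9) and using (6) proves (2). ∎

I now turn to many species. Call a rule *blocking* if $uAv$ does not reduce to $A$ when adjacent equal symbols are repeatedly cancelled. The rules $AB$, $BAC$, $BAB$ and $BABB$ are blocking, whereas $ABB$ is not. The conjecture of [6] assigns $\beta=1/2$ to all blocking rules.

***Theorem 2:*** *For every blocking rule of the form (1) there are $N_0$ and $\kappa>0$ such that, for all $N\ge N_0$ and $0<\sigma\le1$,*

$$\rho(t)\ge\kappa\,[\rho_0+b(t)]\quad\text{for all }t,\qquad\lim_{t\to\infty}\rho(t)=1. \tag{10}$$

*No translation invariant stationary state has a positive birth rate. If the $k$ offspring symbols are all different, this holds for all $N\ge k+13$ and all positive rates, with*

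$$\kappa=1-\frac{\ln(1+6p)}{\ln(3/2)},\qquad p=\frac1{N-k}. \tag{11}$$

Since the particles keep their order, annihilations pair them without crossings. In a fixed random word over a large alphabet, such pairings are known to leave a positive fraction of the letters unpaired [13,14]. Here, however, the place of each new letter depends on the previous ones, and one birth can trigger an arbitrarily long cascade of annihilations. I handle this with a weighted sum over pairings that contracts on average wherever the new letter is put. The idea is akin to entropy compression for randomly grown words [15].

**1)** The weights are

$$f_m=\frac{2\,(2m)!}{6^m\,m!\,(m+2)!},\qquad f_0=1,\qquad \frac19\le\frac{f_{m+1}}{f_m}=\frac{2m+1}{3(m+3)}<\frac23 .$$

They are Tutte's numbers of rooted planar maps [16] divided by $18^m$. The bound $\binom{2m}{m}\ge4^m/(2m+1)$ gives $f_m\ge(2/3)^m(m+2)^{-3}$. Their generating function $F(z)=6[(1-2z/3)^{3/2}-1+z]/z^2$ satisfies $z^2F^2/12+(1-z)F=1-8z/9$. Comparing coefficients,

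$$S_m\equiv\sum_{j=1}^mf_{j-1}f_{m-j}=12(f_m-f_{m+1})\qquad(m\ge1). \tag{12}$$

Consider a segment of $L$ sites with closed ends, and draw its $n$ particles in order on the rim of a disc. A *diagram* is a set of disjoint, non-crossing chords, each joining two particles of the same species. The chords cut the disc into regions. A region with $m$ unpaired particles has weight $f_m$, and a diagram has the product of the weights of its regions.

Let $Z$ be the total weight of all diagrams, and put $\Phi=-\ln Z$. The diagram without chords gives

$$\Phi\le n\ln\tfrac32+3\ln(L+2). \tag{13}$$

Hopping does not change $Z$. Annihilation cannot increase it. Indeed, take a diagram of the survivors and put back the annihilated pair, joined by a chord. This map is one-to-one and only adds a region of weight $f_0=1$.

Now insert a particle at any given place, with no species having probability above $p$. Deleting the newcomer and its chord, if any, turns each new diagram into an old one. Fix the old diagram, and let the insertion point lie in a region with $m$ unpaired particles. There are two kinds of extension:

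- The newcomer stays unpaired, and $f_m$ becomes $f_{m+1}$.
- It is joined to the $j$th unpaired particle of the region, and $f_m$ becomes $f_{j-1}f_{m-j}$. The species allow this with probability at most $p$.

For $p<1/12$ and $m\ge1$, Eq. (12) bounds the mean factor by

$$\frac{f_{m+1}+pS_m}{f_m}=12p+(1-12p)\frac{f_{m+1}}{f_m}\le\frac23+4p\equiv\theta<1. \tag{14}$$

For $m=0$ the factor is $1/9<\theta$. By Jensen's inequality, each insertion raises $\Phi$ by at least $\ln(1/\theta)$ on average.

Suppose that the offspring symbols are all different, and insert the offspring one at a time. Every species then has conditional probability at most $p=1/(N-k)\le1/13$. The initial particles can be inserted in the same way. Let $M$ count all particles that have existed up to time $t$. Then

$$\langle\Phi(t)\rangle\ge\langle M\rangle\ln(1/\theta).$$

Combine this with (13), divide by $L$, and let $L\to\infty$ at fixed $t$. The ends do not contribute, since the rates are bounded and local. This gives the inequality in (10) with the constant (11).

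**2)** For a general blocking rule, call the offspring of one branching event a *litter*, and its members *siblings*. Initial particles have no siblings. Modify $Z$ by forbidding chords between siblings and giving each unpaired particle an extra factor $\varepsilon<1/2$. Then $Z\ge(\varepsilon/9)^n$.

The annihilation of non-siblings still cannot increase $Z$. That of siblings multiplies it by at most $(9/\varepsilon)^2$, as one sees by putting them back unpaired.

When a litter is born, the extension without new chords contributes a factor at most $\varepsilon^k$. By (12), all extensions together contribute at most $(\varepsilon+12/\varepsilon)^k\le(13/\varepsilon)^k$ if species are ignored. Each extension with a new chord is allowed with probability at most $1/(N-1)$.

For $N-1\ge(13/\varepsilon^2)^k$ the mean factor is thus at most $2\varepsilon^k\le(2\varepsilon)^k$. Likewise it is at most $2\varepsilon$ for each initial particle. If $D$ counts the particles killed by non-siblings, we obtain

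$$\langle n\rangle\ln\frac9\varepsilon\ge\langle\Phi\rangle\ge\langle M\rangle\ln\frac1{2\varepsilon}-\langle M-n-D\rangle\ln\frac9\varepsilon ,$$

that is,

$$\langle D\rangle\le\frac{\ln18}{\ln(9/\varepsilon)}\,\langle M\rangle. \tag{15}$$

Let $X=n+D$ count the particles that have not been killed by a sibling. In the next step I show that

$$\langle M\rangle\le C_1\langle X\rangle, \tag{16}$$

with $C_1$ independent of $N,\sigma,L$ and $t$. Choose $\varepsilon$ so that the coefficient in (15) is at most $1/(2C_1)$, which fixes $N_0$. Then $\langle n\rangle\ge\langle M\rangle/(2C_1)$, and $L\to\infty$ gives the inequality in (10).

**3)** Let $E$ be the number of litters born up to time $t$, so that $M\le X+kE$. Call a litter *cancelled* if all its members have been killed by siblings by then. At most $X$ litters are not cancelled. If $uv$ does not reduce to the empty word, no litter can be cancelled and (16) follows.

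Otherwise neither $u$ nor $v$ reduces to the empty word, since the rule is blocking. A cancelled litter then contains an annihilating pair born on opposite sides of the parent. The parent must have died first, with a partner lying between these two particles. That partner is no older than the litter, so it is not the parent's sibling. Hence the parent of a cancelled litter is counted in $X$.

Call a litter *stalled* if its parent branches again before any member has branched or been killed by a non-sibling. A cancelled litter that is not stalled is of one of two types:

- It is the last litter of its parent up to time $t$. There are at most $X$ of these, as the parent is counted in $X$.
- One of its members has branched. That member is not counted in $X$, so the litter it produced is not cancelled. There are at most $X$ of these too.

Thus $E\le3X+E_{\rm stalled}$. It remains to bound the probability of stalling away from one, given the history at the birth of the litter.

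While the outcome is undecided and the parent lives, the nearest particle on its left belongs to the litter, because the left part cannot cancel by itself. Start a trial of unit duration whenever the outcome is undecided, the parent has room to branch, and no trial is running. The parent can branch only during trials, and it does so with probability at most $\sigma$ in each.

Suppose that at the start of a trial the parent has $|u|$ empty sites on its left and $|v|$ on its right. The mirror case is the same with $|u|$ and $|v|$ exchanged. Let the parent hop $|v|$ steps to the right, and then let its left neighbour hop $|u|$ steps to the right. The neighbour now has room to branch. With probability at least $c\sigma$, these hops and this branching occur in the trial while no other clock within $2k$ sites of either particle rings.

Summing over trials, stalling has probability at most $1/(1+c)$. Hence $\langle E_{\rm stalled}\rangle\le\langle E\rangle/(1+c)$, which proves (16).

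**4)** The inequality in (10) gives $b(\infty)\le1/\kappa$. So the mean number $e(t_0)$ of births and deaths per site after time $t_0$ tends to zero, and $\rho(t)$ has a limit $\rho_\infty\ge\kappa\rho_0$.

From $t_0$ on, compare the occupation numbers with a pure exclusion process driven by the same exchanges. They differ at a given site with probability at most $e(t_0)$, at all later times. The state at $t_0$ is translation invariant and ergodic, being built from independent initial variables and clocks. From such a state the symmetric exclusion process converges to the product measure of the same density ([10], Sec. VIII.1).

Letting $t_0\to\infty$, we see that the probability that a site holds a particle whose $k$ target sites are empty tends to $\rho_\infty(1-\rho_\infty)^k$. The time integral of this probability is finite because $b(\infty)$ is. Therefore $\rho_\infty=1$.

Finally, any initial configuration has $Z\le3^L$, since there are at most $3^n$ diagrams, each of weight at most one. For an arbitrary initial state, the bounds of steps 1 and 2 thus change only by $O(L)$, uniformly in $t$. So $b(t)$ stays bounded for every translation invariant initial state. In a stationary state $b(t)$ is proportional to $t$, and it must vanish. ∎

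In the variant of $A\to AB$ simulated in [8], an offspring aimed at a particle of its own species removes that particle. Take equal branching rates, $N\ge14$, and the $Z$ of step 1. A removal multiplies $Z$ by at most 9 and occurs at rate at most $\sigma p$ per doubly occupied bond. Every translation invariant stationary state therefore satisfies

$$\chi_1\ln(1/\theta)\le p\,(\rho-\chi_1)\ln9 .$$

A fixed fraction of the particles then has an occupied neighbouring site, however small $\sigma$ is. This excludes the dilute steady state assumed in the time-scale argument of [7,8] for that variant too.

Several questions remain open. I have not proved the matching lower bound $\rho\ge c\sigma^{1/2}$ for $N=2$, for which the evidence is still numerical [6,7]. For $A\to AB$ the range $3\le N\le13$ is not covered, and I do not claim that 14 is optimal. Non-blocking rules, and rules such as $A\to BAAA$ that copy the parent's species, are not treated.

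In conclusion, the density of the 2-BARW1 model with exclusion vanishes at least as fast as $\sigma^{1/2}$, for any fixed bias. This behavior is not shared by all $N$-component systems. For every blocking rule of the form (1) with enough species, the limiting density is at most $\rho_0$ at $\sigma=0$ and equals one at arbitrarily small positive $\sigma$. The conjecture of [6] therefore fails as stated, and its restriction to continuous transitions [9] can concern only finitely many $N$ for each such rule.
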